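\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\ind}{ind}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\title{Fourier uniqueness pairs at the critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find how far the gaps between the zeros of a Schwartz function and of its Fourier transform must fall short of the critical size for the function to vanish. For regular shortfalls, the condition is that they be non-summable. At the critical nodes themselves, sampling is a Fredholm map of index one in each parity. As a consequence, we determine all uniqueness pairs of the form $(\pm an^\alpha,\pm bn^\beta)$ with $0<\alpha,\beta<1$.
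\end{abstract}
\maketitle

\section{Introduction}

We normalise the Fourier transform by
\[
\widehat f(\xi)=\int_\R f(x)e^{-2\pi ix\xi}\,dx.
\]
Two sets $\Lambda,M\subset\R$ form a \emph{uniqueness pair} if no non-zero $f\in\cS(\R)$ satisfies $f|_\Lambda=0$ and $\widehat f|_M=0$. Our subject is the following problem.

\begin{question}
Exactly how small must the gaps of $\Lambda$ and $M$ be, near infinity, to guarantee a uniqueness pair?
\end{question}

Radchenko and Viazovska \cite{RV} showed that, up to scalars, $\sin(\pi x^2)/\sinh(\pi x)$ is the only Schwartz function that vanishes together with its Fourier transform on $\{\pm\sqrt n\}_{n\ge0}$. Ramos and Sousa \cite{RS1} proved that $(\pm n^\alpha,\pm n^\beta)$ is a uniqueness pair in part of the triangle $\alpha+\beta<1$. They conjectured that this holds in the whole triangle, and asked for which $a,b$ the nodes $(\pm an^\alpha,\pm bn^\beta)$ give uniqueness when $\alpha+\beta=1$.

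The conjecture was proved by Kulikov, Nazarov and Sodin \cite{KNS}. Fix $1<p,q<\infty$ with $1/p+1/q=1$. Let $\Lambda=(\lambda_j)_{j\in\mathbb Z}$ and $M=(\mu_j)_{j\in\mathbb Z}$ be increasing sequences, unbounded in both directions, and consider the normalised gaps
\[
\Delta_j(\Lambda)=\tfrac2p\big||\lambda_{j+1}|^p-|\lambda_j|^p\big|,\qquad
\Delta_j(M)=\tfrac2q\big||\mu_{j+1}|^q-|\mu_j|^q\big|.
\]
By \cite[Theorem 1]{KNS}, uniqueness holds if both sequences of gaps have upper limit less than $1$, and fails if both have lower limit greater than $1$.

Less is known when the gaps tend to $1$. For $p=2$ there are small perturbations of the square roots \cite{RS2,CR}, and there is \cite[Theorem 1A]{KNS} with the remark following it, where $1-\Delta_j$ can be of order $1/|j|$. For general $p$, Lysen \cite{Ly} obtained uniqueness when $1-\Delta_j$ is of order $1/|\lambda_j|$, respectively $1/|\mu_j|$. These uniqueness theorems restrict \emph{every} gap, including those near the origin. Under hypotheses at infinity only, \cite{Ly} obtains a finite-dimensional space of solutions.

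We locate the threshold for hypotheses at infinity. Call $\delta:[1,\infty)\to(0,1)$ a \emph{deficit} if $\delta(t)$ is non-increasing and $t^{1.01}\delta(t)$ is non-decreasing. Write $\mathfrak s$ for the space of rapidly decreasing sequences.

\begin{theorem}\label{main}
Let $1<p,q<\infty$ with $1/p+1/q=1$.
\begin{itemize}
\item[(A)] Let $\delta$ be a deficit with $\int_1^\infty\delta(t)\,dt=\infty$. If
\begin{equation}\label{gaps}
\Delta_j(\Lambda)\le1-\delta(|\lambda_j|^p),\qquad \Delta_j(M)\le1-\delta(|\mu_j|^q)
\end{equation}
for all large $|j|$, then $(\Lambda,M)$ is a uniqueness pair.
\item[(B)] Let $e_n\in[0,\frac12]$ be non-increasing with limit $0$, and put
\[
\lambda_n=\big(\tfrac p2(n+e_n)\big)^{1/p},\qquad \mu_n=\big(\tfrac q2(n+e_n)\big)^{1/q},\qquad n\ge1.
\]
Then $Tf=(f(\lambda_n),\widehat f(\mu_n))_{n\ge1}$ is a Fredholm map of index $1$ from each of $\cS_{\rm even}$ and $\cS_{\rm odd}$ to $\mathfrak s\oplus\mathfrak s$. In particular, $(\{0,\pm\lambda_n\},\{0,\pm\mu_n\})$ is not a uniqueness pair.
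\end{itemize}
\end{theorem}

If $\delta$ is an integrable deficit, the choice $e_n=\min(\frac12,C\sum_{k\ge n}\delta(k))$ in (B) satisfies \eqref{gaps}. Hence \emph{condition \eqref{gaps} implies uniqueness if and only if $\int_1^\infty\delta=\infty$}. The uniqueness theorem of \cite{KNS} for Schwartz functions is the case of constant $\delta$. Part (A) applies, for example, to the nodes
\[
\pm\big(\tfrac p2(n-\log\log n)\big)^{1/p},\qquad \pm\big(\tfrac q2(n-\log\log n)\big)^{1/q},\qquad n\ge n_0,
\]
however large $n_0$ is.

The proof of (A) follows the plan of \cite{RS1}: zeros give decay, and strong decay is ruled out by the theory of entire functions. The use of Wirtinger's inequality and the closing argument with indicators come from \cite{KNS}. The new step between them applies Carleman's method of convex weights to the Mellin transform. For (B) we prove an a priori estimate for a large class of nodes and splice our nodes to the square roots, where \cite{RV} gives the index. Fredholm theory was used for perturbed square roots in \cite{RS2,CR}.

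Part (B) also settles the case of the question of Ramos and Sousa that \cite{KNS} leaves open, namely $2ab\,\alpha^\alpha\beta^\beta=1$ with $\alpha\ne\frac12$.

\begin{corollary}\label{powers}
Let $0<\alpha,\beta<1$ and $a,b>0$. The sets $\{\pm an^\alpha\}_{n\ge0}$ and $\{\pm bn^\beta\}_{n\ge0}$ form a uniqueness pair if and only if
\[
\alpha+\beta<1,\qquad\text{or}\qquad \alpha+\beta=1\ \text{ and }\ 2ab\,\alpha^\alpha\beta^\beta<1.
\]
If $\alpha+\beta=1$ and $2ab\,\alpha^\alpha\beta^\beta=1$, the solutions form a finite-dimensional space that contains a non-zero odd function.
\end{corollary}

\subsection{Organisation and notation}
Section \ref{prelim} collects three lemmas. Sections \ref{A} and \ref{B} prove (A) and (B), and are independent of each other. Section \ref{rem} contains the proof of Corollary \ref{powers}, an interpolation formula and open problems.

We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. Constants may depend on $p$ and $\delta$. Unmarked norms are $L^2$ norms, and $\jp x=(1+x^2)^{1/2}$. In Sections \ref{prelim} and \ref{A}, the pair $(g,r)$ stands for either $(f,p)$ or $(\widehat f,q)$.

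\section{Preliminaries}\label{prelim}

\subsection{Zeros and moments}
Put $I_g(\sigma)=\int_\R|x|^{2\sigma}|g|^2$ and $\cI(k)=I_f(pk)+I_{\widehat f}(qk)$. For even or odd $g$, let
\[
F_g(z)=\int_0^\infty g(x)x^{z-1/2}\,dx,\qquad z=\sigma+it.
\]
We use two classical facts.
\begin{itemize}
\item[(I)] For $\sigma\ge0$ we have $I_g(\sigma)=\frac1\pi\int_\R|F_g(\sigma+it)|^2dt$.
\item[(II)] Let $\gamma(z)=\pi^{-z/2}\Gamma(\nu+z/2)$, with $\nu=\frac14$ for even $f$ and $\nu=\frac34$ for odd $f$. Then $E=F_f/\gamma$ is entire and $|F_{\widehat f}(-z)|=|\gamma(-z)E(z)|$. Moreover, $F_f$ decays rapidly as $|t|\to\infty$, uniformly in vertical strips.
\end{itemize}
Define also
\[
P_g(\sigma)=\frac1\pi\int_\R\frac{t^2+r^2/4}{4\pi^2}\,|F_g(\sigma-r+it)|^2\,dt.
\]
For general $g$, both $I_g$ and (by definition) $P_g$ are the sums of the contributions of the even and odd parts.

\begin{lemma}\label{wirt}
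Assume \eqref{gaps}, and let $f|_\Lambda=0$, $\widehat f|_M=0$. Then, for $\sigma\ge2r$,
\[
I_g(\sigma)+\int_\R\delta(1+|x|^r)|x|^{2\sigma}|g|^2\,dx\le P_g(\sigma)+C^\sigma .
\]
\end{lemma}
\begin{proof}
For $x>0$ put $u=2x^r/r$ and $U(u)=x^\sigma g(x)(2x^{r-1})^{-1/2}$. Then $|U|^2du=x^{2\sigma}|g|^2dx$ and
\[
\int_0^\infty|U'|^2du=\frac14\int_0^\infty\Big|xg'+\Big(\sigma-\frac{r-1}2\Big)g\Big|^2x^{2\sigma-2r}dx .
\]
On the line $\operatorname{Re}z=\sigma-r$, the operator applied to $g$ here multiplies the Mellin transform by $r/2-it$. So $\pi^{-2}\int|U'|^2$, summed over the two half-lines, equals $P_g(\sigma)$. Between two zeros at distance at most $1-\delta$, Wirtinger's inequality gives $(1+2\delta)\int|U|^2\le\pi^{-2}\int|U'|^2$. The bounded region where \eqref{gaps} is not assumed contributes at most $C^\sigma$.
\end{proof}

The next inequality goes in the opposite direction and needs no zeros.

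\begin{lemma}\label{convex}
For $f\in\cS(\R)$ and $k\ge2$,
\[
\tfrac1p\big(P_f(pk)-I_f(pk)\big)+\tfrac1q\big(P_{\widehat f}(qk)-I_{\widehat f}(qk)\big)\le Ck^2\,\cI(k-1).
\]
\end{lemma}
\begin{proof}
We may assume that $f$ is even or odd. Let $\ell(\sigma,t)=\log|\gamma(\sigma+it)|$. For $\sigma\ge1$, Stirling's formula gives
\[
\ell_\sigma=\tfrac12\log\tfrac{|z|}{2\pi}+O(\sigma/|z|^2),\qquad \ell_{tt}=O(\sigma/|z|^2).
\]
On the strip $-qk\le\sigma\le pk$, whose width is $pqk$, define
\[
h(\sigma,t)=\frac{\sigma+qk}{pqk}\,\ell(pk,t)+\frac{pk-\sigma}{pqk}\,\ell(qk,t)-D(t)(pk-\sigma)(\sigma+qk),
\]
where $D(t)=A^3k/(A^2k^2+t^2)$. Since $D\ge Ak/(k^2+t^2)$ and $|D''|\le6D/(Ak)^2$, the function $h$ is subharmonic for a large constant $A$. Therefore $N(\sigma)=\frac1\pi\int|E|^2e^{2h}dt$ is convex, and so
\[
\tfrac1pN(pk-p)+\tfrac1qN(-qk+q)\le\tfrac1pN(pk)+\tfrac1qN(-qk).
\]
By (I) and (II), $N(pk)=I_f(pk)$ and $N(-qk)=I_{\widehat f}(qk)$. For $|t|\ge k$ we have
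\[
h(pk-p,t)-\ell(pk-p,t)=\tfrac12\Big(p-\frac{p-q}q\Big)\log\frac{|t|}{2\pi}+O\Big(\frac{k^2}{t^2}\Big)=\log\frac{|t|}{2\pi}+O\Big(\frac{k^2}{t^2}\Big).
\]
Hence $e^{2h}\ge|\gamma|^2\big(\frac{t^2+p^2/4}{4\pi^2}-Ck^2\big)$ on the whole line $\sigma=pk-p$. This gives $N(pk-p)\ge P_f(pk)-Ck^2I_f(pk-p)$. The other line is symmetric.
\end{proof}

\subsection{Functions with strong decay}
The following is the closing argument of \cite{KNS}, which remains valid at the critical density.

\begin{lemma}\label{entire}
Suppose that $\Delta_j(\Lambda),\Delta_j(M)\le1$ for large $|j|$, that $f|_\Lambda=0$ and $\widehat f|_M=0$, and that
\[
|f(x)|\lesssim e^{-2\pi a|x|^p},\qquad|\widehat f(\xi)|\lesssim e^{-2\pi a|\xi|^q}
\]
for some $a>0$. Then $f=0$.
\end{lemma}
\begin{proof}
The functions $f$ and $\widehat f$ are entire, of finite type with respect to the orders $p$ and $q$. Suppose $f\neq0$. Its indicator $\mathfrak h$ is then finite, so the supremum of the admissible $a$ is finite; call it $a$ again. Fourier inversion gives $\mathfrak h(\theta)\le\frac{2\pi}p(qa)^{1-p}|\sin\theta|^p$.

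Let $y>0$. In the variable $u=2x^p/p$, choose a zero $u_n\in[(1+y)n,(1+y)n+1]$ of $f$ for each large $n$. Away from small discs about its zeros, the logarithm of $|\prod(1-u^2/u_n^2)|$ equals $\frac\pi{1+y}|\operatorname{Im}u|+o(|u|)$; see \cite{Lev}. Divide $f$ by this product, use the trigonometric convexity of the indicator of the quotient, and let $y\to0$. We get
\[
\mathfrak h(0)\cos p\theta+\tfrac{2\pi}p\sin p\theta\le\max\mathfrak h(\pm\theta),\qquad0<\theta<\tfrac\pi{2p}.
\]
In this range $\frac{\sin p\theta}{p\sin\theta}>\cos^{1/q}p\theta$. Indeed, $\log\frac{\sin y}y=-\sum c_jy^{2j}$ with $c_j>0$, while $\log\cos y=-\sum(4^j-1)c_jy^{2j}$ and $1-p^{-2j}<(4^j-1)/q$. Choosing $\theta$ with $\sin\theta=qa\cos^{1/p}p\theta$, we obtain
\[
-\frac{\mathfrak h(0)}{2\pi}\ge\frac{\tan p\theta}p-\frac{qa}p>qa-\frac{qa}p=a.
\]
The same holds on the negative axis and for $\widehat f$. This contradicts the definition of $a$.
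\end{proof}

\section{Proof of (A)}\label{A}

Let $f$ vanish on $\Lambda$ and $\widehat f$ on $M$. We shall prove the decay required by Lemma \ref{entire}.

\subsection{A first decay estimate}
Since $\delta(t)\gtrsim t^{-1.01}$, Lemmas \ref{wirt} and \ref{convex} give
\[
\cI(k-0.505)\le Ck^2\,\cI(k-1)+C^k.
\]
We iterate this in steps of length $0.495$, and then use Lemma \ref{convex} again to bound $P_g$. The result is
\begin{equation}\label{first}
I_g(\sigma)+P_g(\sigma)\le(C\sigma)^{2\sigma/(0.495\,r)},\qquad\sigma\ge2r .
\end{equation}

\subsection{Choosing the weights}
To improve \eqref{first}, we average Lemma \ref{wirt} over $\sigma$ against a weight $c(\sigma)$. We fix, in this order, $c_1$ small, $\eps$ small, $\sigma_0$ large and $t_0$ large. A last parameter $R$ will tend to infinity. The constants in $\lesssim$ and $O(\cdot)$ are independent of all these. The constant $C$ may depend on $f$ and on every parameter except $R$. The symbol $o(\cdot)$ refers to $t\to\infty$ and is uniform in $R$.

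Let $m(t)=\eps^2(1+t/R)^{-1.1}$, and choose $R_1\ge2R$ such that $m\le c_1\delta$ on $[R_1,\infty)$. Define a continuous function $K_0$ by
\[
K_0(t)=\int_0^tm\quad(t\le R_1),\qquad K_0'(t)=-\min\Big(c_1\delta(t),\frac{K_0(t)}{50t}\Big)\quad(t>R_1).
\]
Because $\int\delta=\infty$, the second entry of the minimum becomes the smaller one at some point. It remains so, because $t^{1.01}\delta$ is non-decreasing. This is the only use of the divergence of the integral.

Let $K(t)$ be the average of $K_0(ty)$ against a fixed smooth probability density in $y\in[1,2]$, and put $\kappa(t)=\sqrt{tK(t)}$. For $t\ge1$,
\begin{equation}\label{K}
\begin{gathered}
0.49\le t\kappa'/\kappa\le1,\qquad|t^j\kappa^{(j)}|\lesssim_j\kappa,\qquad K'\ge\tfrac14m-4c_1\delta,\\
\eps t^{0.49}\lesssim\kappa\lesssim\eps\sqrt{t\min(t,R)}.
\end{gathered}
\end{equation}
Moreover, $\kappa\asymp\eps t$ for $t\le R$, and $\kappa=C_Rt^{0.49}$ for large $t$. It follows from \eqref{K} that
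\begin{equation}\label{negl}
\kappa^4/t^4\lesssim\eps^2m,\qquad\kappa^{1.6}/t^2+\kappa^{-2.4}=o(m).
\end{equation}

Let $H(t)=\int_1^t\kappa(y)\,dy/y$, so that $K'=\kappa^2/t^2+2\kappa H''$. In the region $t\ge1$, $|\sigma|\le4pq\,\kappa(t)$, define
\[
h=H-\tfrac12\sigma^2H''+A\sigma^4\kappa/t^4,\qquad
\phi=\sigma\log\tfrac{|z|}{2\pi}-\sigma+t\arctan\tfrac\sigma t,\qquad G=\tfrac2r\phi-2h .
\]
We fix the absolute constant $A$ so large that $\Delta h\ge0$ for all small $\eps$. The function $\phi$ is harmonic and odd in $\sigma$, and $\phi_\sigma=\log\frac{|z|}{2\pi}$. Thus
\begin{equation}\label{G}
G_\sigma=\frac2r\log\frac t{2\pi}+\frac{\sigma^2}{rt^2}+2\sigma H''+O\Big(\frac{\kappa^4}{t^4}\Big),\qquad
G_t=\frac{2\sigma}{rt}-\frac{2\kappa}t+O\Big(\frac{\kappa^3}{t^3}\Big).
\end{equation}
The remainders can be differentiated: each $\partial_\sigma$ contributes a factor $1/\kappa$, and each $\partial_t$ a factor $1/t$. In particular, $G_{\sigma t}=\frac2{rt}(1+O(\eps^2))$. Hence $G_t=0$ defines a curve
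\[
\sigma=s(t)=r\kappa\big(1+O(\kappa^2/t^2)\big),\qquad0.48\le ts'/s\le1.01 .
\]
Let $\tau$ be the inverse function of $s$. Put $c(\sigma)=0$ for $\sigma<\sigma_0$, and otherwise
\[
c(\sigma)=v(\sigma)e^{-G(\sigma,\tau(\sigma))},\qquad
v(\sigma)^2=\frac{G_{\sigma t}(\sigma,\tau(\sigma))\,\tau'(\sigma)}{2\pi}\asymp\frac1\sigma .
\]
Then
\begin{equation}\label{c}
(\log c)'=-\frac2r\log\frac{\tau(\sigma)}{2\pi}+O(\eps^2+1/\sigma).
\end{equation}
For fixed $R$ we have $\log c(\sigma)=-\frac{2\sigma}{0.49r}\log\sigma+O_R(\sigma)$. So by \eqref{first}, $c(\sigma)\big(I_g(\sigma+j)+P_g(\sigma)\big)$ decays faster than exponentially for each fixed $j$. This justifies the integrations in $\sigma$ below.

The purpose of these definitions is to make $\rho=ce^G$ close to a Gaussian probability density in $\sigma$. Write $\rho=ve^{-S}$ for $\sigma_0\le\sigma\le2s(t)$. Then
\[
S(s,t)=0,\qquad S_\sigma=\int_t^{\tau(\sigma)}G_{\sigma t}(\sigma,y)\,dy\asymp\log\frac\sigma s,\qquad S_{\sigma\sigma}(s,t)=2\pi v(s)^2 .
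\]
Thus $S\asymp(\sigma-s)^2/\kappa$. For $\sigma\asymp s$ we also have $|\partial_\sigma^jS|\lesssim_j\kappa^{1-j}$ and $|v^{(j)}|\lesssim_jv\kappa^{-j}$. In Laplace's method the terms of relative order $\kappa^{-1/2}$ are odd, so
\begin{equation}\label{laplace}
\int_0^{2s}\rho\,d\sigma=1+O(1/\kappa).
\end{equation}

\subsection{The Carleman estimate}
Let $d(\sigma)=\delta(\tau(\sigma))$ and
\[
\Omega(\sigma,t)=\Big(1+\frac{d(\sigma)}{16}\Big)c(\sigma)-\frac{t^2+r^2/4}{4\pi^2}\,c(\sigma+r).
\]
A subscript $p$ or $q$ will indicate the value of $r$.

\begin{proposition}\label{carleman}
If $f$ is even or odd and satisfies \eqref{first}, then
\[
\frac1p\iint_{\sigma\ge0}\Omega_p|F_f|^2\,d\sigma\,dt+\frac1q\iint_{\sigma\ge0}\Omega_q|F_{\widehat f}|^2\,d\sigma\,dt\ge-C .
\]
\end{proposition}

\begin{proof}
By \eqref{c}, $\Omega\ge0$ when $|t|\le t_0+1$ and $\sigma\ge C$. So any part of the strip $|t|\le t_0+1$ contributes at least $-C$. We treat $F_f(\sigma+it)$ together with $F_{\widehat f}(\sigma-it)$ for $t\ge t_0$. The other half-plane is symmetric.

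\smallskip\noindent\emph{Step 1: a subharmonic function.}
Let $w=|F_f|e^{h-\phi/p}$. Since $\log w$ is subharmonic,
\begin{equation}\label{sub}
(w^2)_{\sigma\sigma}\ge4w_\sigma^2-(w^2)_{tt}\quad\text{a.e.}
\end{equation}
Stirling's formula gives $\log|\gamma(z)/\gamma(-z)|=\phi+O(|\sigma|/t^2)$. By (II), for $0\le\sigma\le2s$,
\begin{equation}\label{wF}
|F_f(\sigma+it)|^2=w(\sigma,t)^2e^{G_p},\qquad
|F_{\widehat f}(\sigma-it)|^2=w(-\sigma,t)^2e^{G_q}\big(1+O(\kappa/t^2)\big).
\end{equation}
When $r=q$, we write $w$ for $w(-\sigma,t)$ from now on.

For fixed $R$, the function $w$ is bounded between the curves $\sigma=s_p(t)$ and $\sigma=-s_q(t)$. Indeed, $|F_g|^2\lesssim I_g(\sigma)+I_g(\sigma+1)$ for $\sigma\ge1$. Hence $w^2\lesssim c|F_g|^2/v$ is bounded on the curves, and $\log w=O_R(t)$ between them. The region lies in a narrow sector, so the Phragm\'en--Lindel\"of principle applies.

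\smallskip\noindent\emph{Step 2: a pointwise bound.}
If $\sigma\ge\frac32s$, then $\tau(\sigma)\ge1.4t$, and $\Omega\ge0$ by \eqref{c}. For $\sigma\le\frac32s$, integrating the first formula in \eqref{G} from $\sigma$ to $\sigma+r$ gives
\[
\Omega e^G=\rho(\sigma)-\rho(\sigma+r)+\tfrac1{16}d(\sigma)\rho(\sigma)+\mu\,\rho(\sigma+r),
\]
where
\[
\mu=\frac{\sigma^2}{t^2}+2r\sigma H''+O\Big(\frac\kappa{t^2}+\frac{\kappa^4}{t^4}\Big)
=r^2K'+O\Big(\frac{\kappa(1+|\sigma-s|)}{t^2}+\frac{\kappa^4}{t^4}\Big).
\]
Let $Z=\{\sigma:|\sigma-s|\le\kappa^{1/2}\log\kappa\}$. There are three cases.
\begin{itemize}
\item On $Z$ we have $\rho(\sigma)\asymp\rho(\sigma+r)$ and $d(\sigma)\asymp\delta(t)$. By \eqref{K} and \eqref{negl}, the last two terms of $\Omega e^G$ add up to $\gtrsim m\rho$, provided $c_1$ and $\eps$ are small.
\item To the right of $Z$ we have $\rho(\sigma)-\rho(\sigma+r)\gtrsim\frac{\sigma-s}\kappa\rho(\sigma+r)$. This absorbs the error $\kappa|\sigma-s|/t^2$ in $\mu$, and the other terms are handled as on $Z$. So $\Omega\ge0$.
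\item To the left of $Z$ we have $|\Omega|e^G\lesssim t^{-10}$, since $S\gtrsim\log^2\kappa$.
\end{itemize}

Put $\bar\rho(\sigma)=\frac1r\int_\sigma^{\sigma+r}\rho$, so that $\rho(\sigma)-\rho(\sigma+r)=-r\bar\rho_\sigma$. Take a smooth $\Upsilon$ with $\Upsilon=0$ on $[0,1]$, $0\le\Upsilon'\le1$, and $\Upsilon'=1$ on $[2,\infty)$. Define $\rho_*=t^{-10}\Upsilon(t^{10}\bar\rho)$ on $Z$, and $\rho_*=0$ elsewhere. This is a smooth function. At a point of $Z$ where $\Upsilon'\ne1$, either $\sigma>s$ and $\bar\rho_\sigma<0$, or $\sigma<s$ and $\bar\rho_\sigma=O(t^{-10})$. The error in \eqref{wF} is negligible by \eqref{negl}. We conclude that, for some $c_2>0$,
\begin{equation}\label{point}
\tfrac1r\Omega|F_g|^2\ge\big(-\partial_\sigma\rho_*+c_2m\rho\mathbf 1_Z-Ct^{-10}\mathbf 1_{\sigma\le s}\big)w^2 .
\end{equation}

\smallskip\noindent\emph{Step 3: integration in $\sigma$.}
Let $J(t)=\int\rho_*\,d\sigma$ and $\eta=J^{-1}\int_\sigma^\infty\rho_*$. By \eqref{laplace}, $J=1+O(1/\kappa)$. The function $\eta$ equals $1$ to the left of $Z$ and $0$ to its right, and $\eta\gtrsim1$ on $[0,s]$. We claim that
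\begin{equation}\label{eta}
|\eta_{tt}|\lesssim\kappa^{1.6}t^{-2}\rho\mathbf 1_Z,\qquad
|\eta_t|\lesssim\kappa^{1.1}t^{-1}\rho\mathbf 1_Z,\qquad
\rho_*^2\lesssim\kappa^{-0.4}\rho\,\eta .
\end{equation}
Since $\partial_t\log\rho=G_t$, \eqref{G} gives $|\partial_t^j(\rho_*/J)|\lesssim(\kappa^{1/2}\log\kappa/t)^j\rho\mathbf 1_Z$ for $j=1,2$. These derivatives have integral zero in $\sigma$. We may therefore integrate them from $\sigma$ to the nearer end of $Z$, where $\rho\lesssim\rho(\sigma)$, and the first two bounds follow. The third is clear for $\sigma\le s$. For $\sigma\ge s$ it holds because $\rho_*\ge0$ has Lipschitz constant $O(\kappa^{-0.4}\rho(\sigma))$ on $[\sigma,\infty)$.

Integration by parts gives
\[
-\int_0^\infty\partial_\sigma\rho_*\,w^2\,d\sigma=(w^2)_\sigma\big|_{\sigma=0}+\int_0^\infty\eta\,(w^2)_{\sigma\sigma}\,d\sigma+\Big(1-\frac1J\Big)\int\rho_*(w^2)_\sigma\,d\sigma .
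\]
By \eqref{eta}, the last term has modulus at most $\int\eta w_\sigma^2+O(\kappa^{-2.4})\int_Z\rho w^2$. Poincar\'e's inequality gives
\[
\int_0^sw^2\lesssim\kappa^2\int\eta w_\sigma^2+\kappa\int_Z\rho w^2,
\]
which controls the last term in \eqref{point}. Using \eqref{sub} and \eqref{negl}, we obtain
\[
\frac1r\int_0^\infty\Omega|F_g|^2d\sigma\ge(w^2)_\sigma\big|_{\sigma=0}-\int_0^\infty\eta\,(w^2)_{tt}\,d\sigma+\frac{c_2m}2\int_Z\rho w^2\,d\sigma .
\]

\smallskip\noindent\emph{Step 4: integration in $t$.}
Add these inequalities for $r=p$ and $r=q$. The terms at $\sigma=0$ cancel, because the second side uses the reflection of $w$. Multiply by a smooth cutoff $\chi(t)$ that is supported in $[t_0,2L]$ and equals $1$ on $[t_0+1,L]$. Two integrations by parts turn the terms with $(w^2)_{tt}$ into $-\iint(\chi\eta)_{tt}w^2$.

The part with $\chi\eta_{tt}$ is absorbed by the positive term, by \eqref{eta} and \eqref{negl}. The derivatives of $\chi$ near $t_0$ contribute at most $C$. Those on $[L,2L]$ contribute an amount that tends to $0$ as $L\to\infty$, for fixed $R$. Indeed, $w$ is bounded for $\sigma\le s$, and this region has area $O_R(L^{1.49})$. For $\sigma\ge s$ we have $\eta\lesssim\kappa\rho\mathbf 1_Z$. Finally, $\iint_Z\rho w^2\lesssim\int cI_g<\infty$. Letting $L\to\infty$ finishes the proof.
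\end{proof}

\subsection{Obtaining strong decay}
Multiply Lemma \ref{wirt} by $c(\sigma)$ and integrate. Since $\tau(\sigma)\gtrsim\sigma$, \eqref{c} shows that $\int c(\sigma)C^\sigma d\sigma$ is bounded uniformly in $R$. For $y\ge0$ and $\tau\ge1$ we have $\delta(1+y)\ge\frac14\delta(\tau)(1-y/\tau)$. So the term containing $\delta$ is at least
\[
\frac14\int cd\,\Big(I_g(\sigma)-\frac{I_g(\sigma+r/2)}{\tau(\sigma)}\Big)d\sigma\ge\frac18\int cd\,I_g\,d\sigma .
\]
Here we used $(cd/\tau)(\sigma)\le\frac12(cd)(\sigma+r/2)$, which follows from \eqref{c}. Therefore
\[
\frac1{16}\int cd\,I_g\,d\sigma+\frac1\pi\sum\iint\Omega|F_g|^2\,d\sigma\,dt\le C,
\]
where the sum is over the even and odd parts of $g$. Divide by $r$ and add the two sides. Proposition \ref{carleman} gives $\int cd\,I_g\le C$, uniformly in $R$.

For $\sigma_0\le\sigma\le s(R)$ we have $\tau(\sigma)\le C\sigma$, and hence $cd\ge(C\sigma)^{-2\sigma/r}$. Letting $R\to\infty$, we get
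\[
\int_{\sigma_0}^\infty(C\sigma)^{-2\sigma/r}I_g(\sigma)\,d\sigma<\infty .
\]
Restricting to $|x|^r/(2eC)\le\sigma\le|x|^r/(eC)$ shows that $\int e^{a|x|^r}|g|^2<\infty$ for some $a>0$. Since $g'$ is bounded, $g$ satisfies a pointwise bound of the same form. Lemma \ref{entire} now gives $f=0$, which proves (A).

\section{Proof of (B)}\label{B}

\subsection{A larger class of nodes}
Let $\Phi_1(x)=e^{\omega(\log x)}$ for $x>0$, where $\omega$ is smooth, $1/C_0\le\omega'\le C_0$, and all higher derivatives of $\omega$ are bounded. Let $\Phi_2$ be the inverse function of $\Phi_1$, and put $u_i(x)=2\int_0^x\Phi_i$. Then $u_i\asymp x\Phi_i$ and
\begin{equation}\label{young}
u_1(x)+u_2(\Phi_1(x))=2x\Phi_1(x).
\end{equation}
Given $(e_n)$ as in (B), define the nodes by $u_1(\lambda_n)=u_2(\mu_n)=n+e_n$. We prove (B) for all such nodes; the theorem is the case $\Phi_1=x^{p-1}$. A family of nodes is called \emph{uniform} if $\omega(0)$ and the bounds on the derivatives of $\omega$ are uniform, and $e_n\to0$ uniformly. Throughout this section $f$ has a fixed parity.

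\begin{proposition}\label{apriori}
For every $j$ there are $l$ and $C$, which can be chosen the same for all members of a uniform family, such that
\[
\|\jp x^jf\|+\|\jp\xi^j\widehat f\|\le C\Big(\sup_n n^l\big(|f(\lambda_n)|+|\widehat f(\mu_n)|\big)+\|f\|\Big).
\]
\end{proposition}

Fix a large $k$; constants may now depend on $k$. Take smooth even functions $W_1,W_2$ that vanish on $[0,\lambda_1]$ and $[0,\mu_1]$ respectively, and satisfy
\[
W_1(x)=x^k,\qquad W_2(\xi)^2=\Phi_2(\xi)^{2k}\,\omega'(\log\Phi_2(\xi))
\]
for large arguments. With $f_1=f$ and $f_2=\widehat f$, define functions $G_i$ of $u>0$ by $G_i\circ u_i=W_if_i/\sqrt{2\Phi_i}$. Let $\cL G=G''+\pi^2G$, and set
\begin{gather*}
\cR=\sum_i\|\cL G_i\|,\qquad\cN=\sum_i\big(\|G_i/u\|+\|G_i'/u\|\big),\\
\cD=\|f\|+\Big(\sum_{i,n}|G_i(n+e_n)|^2\Big)^{1/2}.
\end{gather*}
We shall prove that
\begin{gather}
\cR\lesssim\cN+\cD,\label{RN}\\
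\cN\le\theta\cR+C_\theta\cD\quad\text{for every }\theta>0.\label{NR}
\end{gather}
Together these give $\cN\lesssim\cD$. Since $k$ is arbitrarily large, Proposition \ref{apriori} follows.

\subsection{Concentration near a curve}
We prove \eqref{RN}. Let $Q(G)=\int|G'|^2-\pi^2|G|^2$, and let $\ell_i$ be the piecewise linear interpolant of $G_i$ at the points $0$ and $n+e_n$. The gaps between the points $n+e_n$ lie in $[\frac12,1]$, so $Q(G_i-\ell_i)\ge0$ by Wirtinger's inequality. Hence
\begin{equation}\label{Q}
Q(G_i)\ge-2\operatorname{Re}\int\cL G_i\,\overline{\ell_i}-Q(\ell_i)\ge-C(\cR\cD+\cD^2).
\end{equation}

For an upper bound we use the Weyl calculus for the metric $\jp x^{-2}dx^2+\jp\xi^{-2}d\xi^2$, with the weight $\mathfrak m=\jp x^{2k}+\Phi_2(\jp\xi)^{2k}$. The Fefferman--Phong inequality (\cite[Theorem 18.6.8]{H} and \cite[\S\S2.5--2.6]{Ler}) states that, for $0\le\mathfrak c\in S(\mathfrak m)$,
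\[
\langle\mathfrak c^wf,f\rangle\ge-C\|f\|_*^2,\qquad
\|f\|_*=\|\jp x^{k-1}f\|_{H^{-1}}+\|\Phi_2(\jp\xi)^k\jp\xi^{-1}\widehat f\|_{H^{-1}}.
\]
Here $\|\cdot\|_*$ is the Sobolev norm attached to the weight $\mathfrak m^{1/2}\jp x^{-1}\jp\xi^{-1}$. The constant depends only on finitely many seminorms of $\mathfrak c$ and on the structure constants of $\mathfrak m$. Symbols in $S(\mathfrak m\jp x^{-2}\jp\xi^{-2})$ give forms that are $O(\|f\|_*^2)$.

Extend the $\Phi_i$ evenly. Under the unitary change of variables $u=u_1(x)$, the operator $\partial_u$ has Weyl symbol $i\pi\xi/\Phi_1(x)$, and similarly on the Fourier side. So, modulo $S(\mathfrak m\jp x^{-2}\jp\xi^{-2})$, the forms $2\pi^{-2}\sum Q(G_i)$ and $2\pi^{-4}\sum\|\cL G_i\|^2$ have the symbols
\begin{align*}
\mathfrak a&=W_1(x)^2\Big(\frac{\xi^2}{\Phi_1(x)^2}-1\Big)+W_2(\xi)^2\Big(\frac{x^2}{\Phi_2(\xi)^2}-1\Big),\\
\mathfrak b&=W_1(x)^2\Big(\frac{\xi^2}{\Phi_1(x)^2}-1\Big)^2+W_2(\xi)^2\Big(\frac{x^2}{\Phi_2(\xi)^2}-1\Big)^2 .
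\end{align*}
For large $k$, both belong to $S(\mathfrak m)$.

We claim that $-\mathfrak a-c\mathfrak b+C\ge0$ for some $c>0$. If one variable is bounded and the other tends to infinity, then $-\mathfrak a\asymp\mathfrak m$. If both are large and positive, write $x=e^y$ and $\Phi_2(\xi)=e^{y+\zeta}$. Then $\mathfrak b\lesssim\mathfrak m\min(1,\zeta^2)$, and
\[
x^{-2k}\mathfrak a=e^{2(\omega(y+\zeta)-\omega(y))}-1-\omega'(y+\zeta)e^{2k\zeta}(1-e^{-2\zeta}).
\]
For $|\zeta|\le\zeta_0$ this equals
\[
-\omega'(y+\zeta)(1-e^{-2\zeta})(e^{2k\zeta}-1)+O(\zeta^2),
\]
with a remainder independent of $k$. It is at most $-\zeta^2$ if $\zeta_0$ is small and $k$ is large. For $\zeta\ge\zeta_0$ and large $k$, the term containing $e^{2k\zeta}$ dominates. For $\zeta\le-\zeta_0$ that term is small, while the rest is negative and bounded away from $0$. Thus $-\mathfrak a\gtrsim\mathfrak m\min(1,\zeta^2)$, which proves the claim.

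The Fefferman--Phong inequality and \eqref{Q} now give $\cR\lesssim\cD+\|f\|_*$. To bound $\|f\|_*$, let $\psi\in H^1$ be supported in $x>X$, with $X$ large. Put $V=\psi/(x\sqrt{2\Phi_1})$, regarded as a function of $u$. Then $\|V\|\le\|\psi\|/X$ and $\|uV'\|\lesssim\|\psi\|_{H^1}$. Also,
\[
\pi^2\int x^{k-1}f\psi\,dx=\pi^2\int G_1V\,du=\int\cL G_1\,V\,du+\int G_1'V'\,du .
\]
The same argument applies to $\widehat f$. Hence $\|f\|_*\lesssim\cR/X+\cN+C_X\|f\|$, and a large $X$ gives \eqref{RN}.

\subsection{The phase mismatch}
We prove \eqref{NR}. The idea is that $f$ and $\widehat f$ cannot both be slowly modulated sines, because stationary phase produces a factor $e^{i\pi/4}$.

Define $A_i,B_i$ by
\[
G_i=A_i\sin\pi u+B_i\cos\pi u,\qquad G_i'=\pi(A_i\cos\pi u-B_i\sin\pi u).
\]
Then $|A_i|+|B_i|\asymp|G_i|+|G_i'|$ and $|A_i'|,|B_i'|\le|\cL G_i|$. Evaluating at $n+e_n$, we find that for large $n$ and $u\in[n,n+1]$,
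\[
|B_i(u)|\lesssim|G_i(n+e_n)|+e_n|A_i(u)|+\int_n^{n+1}|\cL G_i| .
\]
Therefore, as $U\to\infty$,
\begin{equation}\label{Bsmall}
\|B_i/u\|_{L^2(U,\infty)}\le o(1)(\cN+\cR)+C\cD .
\end{equation}

Fix a small $\theta$ and a non-zero smooth $\chi\ge0$ supported in $(1,1+\theta)$. For large $X$, put
\[
U=X\Phi_1(X),\qquad\psi(x)=X^{-1/2}\chi(x/X)e^{i\pi u_1(x)}.
\]
By stationary phase and \eqref{young},
\[
\widehat\psi(\xi)=e^{i\pi/4}e^{-i\pi u_2(\xi)}\,\Phi_2'(\xi)^{1/2}X^{-1/2}\chi(\Phi_2(\xi)/X)+\text{remainder}.
\]
The remainder has $L^2$ norm $O_\theta(1/U)$. Outside $\Phi_1([X/2,2X])$, its norm is $O_{\theta,j}(U^{-j})$ for every $j$.

We use the two identities
\[
\int f\overline\psi=\int\widehat f\,\overline{\widehat\psi},\qquad\int f\psi=\pm\int\widehat f\,\widehat\psi,
\]
where the sign is the parity of $f$. Multiply them by $X^k$ and pass to the variable $u$. The main terms become integrals $\int G_i\chi_ie^{\pm i\pi u}du$. Here $\chi_i\ge0$ is supported in $J_i$, where
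\[
J_1=u_1([X,(1+\theta)X]),\qquad J_2=u_2\circ\Phi_1([X,(1+\theta)X]).
\]
On these intervals $u\asymp U$, and their lengths are $O(\theta U)$. Moreover, $|\chi_i|+U|\chi_i'|\lesssim_\theta U^{-1/2}$ and $\int\chi_i\gtrsim_\theta U^{1/2}$.

Put $y_i=\int A_i\chi_i$. Since $e^{\pm i\pi u}\sin\pi u=\pm\frac i2(1-e^{\pm2\pi iu})$, one integration by parts gives
\[
\int G_i\chi_ie^{\pm i\pi u}du=\pm\tfrac i2y_i+O_\theta(\mathcal E),
\]
where
\[
\mathcal E=\sum_i\big(\|B_i\|+\|\cL G_i\|+\|A_i\|/U\big)+\|f\|/U .
\]
In this sum the norms are taken over an interval $u\asymp U$. The remainder in $\widehat\psi$ also contributes $O_\theta(\mathcal E)$. The two identities thus read
\[
y_1+e^{-i\pi/4}y_2=O_\theta(\mathcal E),\qquad y_1\pm e^{i\pi/4}y_2=O_\theta(\mathcal E).
\]
This system is invertible for either sign, so $|y_i|\lesssim_\theta\mathcal E$. By Poincar\'e's inequality,
\[
\|A_i/u\|_{L^2(J_i)}\le C\theta\|\cL G_i\|_{L^2(J_i)}+C_\theta\mathcal E/U,
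\]
with $C$ independent of $\theta$. Square this, sum over $X=X_0(1+\theta)^j$, $j\ge0$, and use \eqref{Bsmall}. As $X_0\to\infty$, we get
\[
\cN\le C\theta\cR+C_\theta\,o(1)(\cR+\cN)+C_\theta\cD+C_{X_0}\big(\|f\|_{H^1}+\|\widehat f\|_{H^1}\big).
\]
For large $k$, the last term is at most $\frac14\cN+C'_{X_0}\|f\|$. Choosing $X_0$ large proves \eqref{NR}, and with it Proposition \ref{apriori}.

\subsection{Computing the index}
The norms in Proposition \ref{apriori} generate the topology of $\cS$, in which bounded sets are relatively compact. So, if $T_N$ ranges over a uniform family, we have:
\begin{itemize}
\item[(C)] If $\|f_N\|$ is bounded and $T_Nf_N$ is bounded in $\mathfrak s\oplus\mathfrak s$, then a subsequence of $f_N$ converges in $\cS$.
\end{itemize}
By the usual argument, each $T$ has finite-dimensional kernel and closed range. Its index is therefore an integer or $-\infty$.

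\begin{lemma}\label{semi}
Suppose that the $T_N$ form a uniform family, that they all have the same finite index $\iota$, and that each node of $T_N$ converges to the corresponding node of $T$. Then $\ind T\ge\iota$.
\end{lemma}
\begin{proof}
Let $n=\dim\ker T$, and let $Y$ be the $L^2$-orthogonal complement of $\ker T$ in the space of Schwartz functions of the given parity. By (C), $T_N$ is injective on $Y$ for large $N$. Hence $T_NY$ has codimension $n-\iota$.

Let $Y'\subset\mathfrak s\oplus\mathfrak s$ be any subspace of dimension $n-\iota+1$, with any norm $|\cdot|$. There are $f_N\in Y$ with $T_Nf_N\in Y'$ and $\|f_N\|+|T_Nf_N|=1$. By (C), a subsequence converges to some $f\in Y$ with $Tf\in Y'$ and $\|f\|+|Tf|=1$. Since $T$ is injective on $Y$, we have $Tf\ne0$. So the range of $T$ meets every such $Y'$ non-trivially, and its codimension is at most $n-\iota$.
\end{proof}

When $\Phi_1=x$ and $e_n=0$, the nodes are $\sqrt n$, $n\ge1$. By \cite[Theorems 1 and 2, and \S7]{RV}, in each parity the kernel of $T$ is then one-dimensional, and its range contains all finitely supported data. The range is closed, so $\ind T=1$.

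Next take $e_n=0$ and two functions $\omega^0,\omega^1$, with sampling maps $T^0,T^1$. Assume that $\ind T^1$ is finite. Let $\vartheta$ be a smooth step from $0$ on $(-\infty,0]$ to $1$ on $[1,\infty)$. For a small fixed $c>0$, put
\[
\omega_N(y)=\omega^0(y)+\vartheta(c\log y-N)\big(\omega^1(y)-\omega^0(y)\big)\qquad(y>0),
\]
and $\omega_N=\omega^0$ for $y\le0$. Since $|\omega^1-\omega^0|\lesssim1+|y|$, this family is uniform.

The function $\Phi_1$ given by $\omega_N$ agrees with that of $T^1$ for large $x$. So the two functions $u_1$ eventually differ by a constant $j$. We make $j$ an integer by adding to $\Phi_1$ a term $\chi(x/X)/X$, where $\chi$ is a bump of mass at most $\frac12$ and $X$ is large. This preserves uniformity. By \eqref{young}, the two functions $u_2$ eventually differ by $-j$.

Thus, for large $n$, the nodes of the resulting map $T_N$ are $\lambda^1_{n-j}$ and $\mu^1_{n+j}$. After deleting the same finite number of coordinates from each, $T_N$ and $T^1$ coincide. Hence $\ind T_N=\ind T^1$. Each node of $T_N$ equals that of $T^0$ for large $N$, so Lemma \ref{semi} gives $\ind T^0\ge\ind T^1$. Apply this first with $T^1$ given by the square roots, and then with the roles exchanged. It follows that the index is $1$ for every $\omega$ when $e_n=0$.

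Finally, fix $\omega$ and a general sequence $(e_n)$. The shifts $e_n\mathbf 1_{n\le N}$ are finite modifications of $0$ and converge to $(e_n)$. The shifts $\min(e_n,e_N)$ are finite modifications of $(e_n)$ and converge to $0$. Two applications of Lemma \ref{semi} give $\ind T\ge1$ and then $\ind T\le1$.

In particular, the kernel contains a non-zero odd function. This function and its Fourier transform also vanish at $0$, which completes the proof of (B).

\section{Remarks and complements}\label{rem}

\subsection{Powers of integers}
We prove Corollary \ref{powers}. If $\alpha+\beta<1$, choose $p$ with $\alpha<1/p$ and $\beta<1/q$. The normalised gaps tend to $0$, and (A) applies. If $\alpha+\beta>1$, choose $p$ with the opposite inequalities. The gaps tend to infinity, and uniqueness fails by \cite[Theorem 1]{KNS}.

If $\alpha+\beta=1$, let $p=1/\alpha$ and $c^2=2ab\,\alpha^\alpha\beta^\beta$. After a dilation, $a=c(2\alpha)^{-\alpha}$ and $b=c(2\beta)^{-\beta}$, so the gaps are $c^p$ and $c^q$. Use (A) if $c<1$, (B) with $e_n=0$ if $c=1$, and \cite{KNS} if $c>1$.

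\subsection{Interpolation at the critical density}
Fix a parity and the nodes of (B). Finitely supported sequences are dense in $\mathfrak s$, so finitely many coordinate vectors span a complement to the range of $T$. Deleting the corresponding $n$ nodes makes $T$ surjective, with a kernel of dimension $n+1$. Adding $n+1$ suitable evaluations of $f$ then makes it bijective. By the open mapping theorem,
\[
f=\sum_\lambda f(\lambda)a_\lambda+\sum_\mu\widehat f(\mu)b_\mu
\]
for all Schwartz functions of that parity, with convergence in $\cS$. The samples can be any rapidly decreasing sequences. So a formula of Radchenko--Viazovska type, with no redundant nodes, exists for every $p$.

\subsection{Open problems}
We have not determined the exact dimension of the solution space in the critical case of Corollary \ref{powers}.

\begin{conjecture}
If $\alpha+\beta=1$ and $2ab\,\alpha^\alpha\beta^\beta=1$, the space of solutions is one-dimensional.
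\end{conjecture}

This holds for $\alpha$ close to $\frac12$. Otherwise, after a dilation, (C) would give orthonormal pairs of solutions converging to an orthonormal pair for the square roots, contradicting \cite{RV}.

Theorem \ref{main} concerns Schwartz functions only, whereas \cite{KNS,Ly} treat all $f$ with $f,\widehat f\in H^1$. Some regularity is necessary: Bondarenko and Seip \cite{BS} show that uniqueness can fail in $L^1\cap L^2$ even when the normalised gaps tend to $0$. Our proof also uses the regularity of $\delta$, which suggests a last question.

\begin{question}
Suppose that all but finitely many normalised gaps of $\Lambda$ and $M$ are at most $1$, and that the shortfalls $1-\Delta_j$ have infinite sum. Must $(\Lambda,M)$ be a uniqueness pair?
\end{question}

\end{document}
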